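\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Strong, slowly decaying magnetic fields]{Nonlinear Schr\"odinger equation with a strong, slowly decaying magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

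\begin{document}

\begin{abstract}
We prove that the subcritical equation
\begin{equation}\label{eq:main}
-(\nabla+\ii A(x))^2u+V(x)u=|u|^{p-2}u\quad\mbox{in }\R^N,\ N\ge2,
\end{equation}
has infinitely many solutions when the magnetic field is comparable near infinity, in a weak sense, to a temperate weight that tends to zero. The field may be arbitrarily strong, may decay arbitrarily slowly and needs no symmetry, and $V$ may be a positive constant. For purely oscillatory fields, countably many values of that constant are excluded. The solutions are current-carrying clusters of solitons, which a very weak field attracts and a stronger one repels.
\end{abstract}
\maketitle

\section{Introduction}
Our subject is the existence of nontrivial solutions of \eqref{eq:main} when the magnetic field $B=dA$ tends to zero at infinity and $V$ tends to a constant $\lambda>0$ from above. The model case is $V\equiv\lambda$, where there is no electric field. The substitution $(A,u)\mapsto(A+\nabla\varphi,e^{-\ii\varphi}u)$ preserves the equation, so hypotheses ought to bear on $B$ rather than on $A$. All of ours do.

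The existence theory starts with Esteban and Lions \cite{EL}, who treated constant fields, and with Arioli and Szulkin \cite{AS}, who treated periodic ones. Schindler and Tintarev \cite{ST} obtain ground states for non-periodic fields when the energy at infinity is penalized. There is also a large literature on the quasiclassical limit, see \cite{Ku,CJT} and references therein. A decaying field lies outside these theories. By the diamagnetic inequality it raises the energy, so minimizing sequences escape to infinity and there is no ground state.

Devillanova and Tintarev \cite{DT} developed a profile decomposition for general bounded fields. They used it to find, for $N\ge3$, one solution of minimax type when $B$ vanishes at infinity and $\|B\|_\infty$ is below an explicit constant. Smallness keeps their minimax level under twice the ground state energy of the limit problem, where compactness fails again. Multiplicity is known under symmetry assumptions, as in Clapp and Szulkin \cite{CS}, and for small electromagnetic perturbations, by Liu and Wang \cite{LW}. Repulsive perturbations are difficult even when $B=0$. The theorems of Bahri and Li \cite{BLi} and of Bahri and Lions \cite{BL} need exponential decay, and the multiplicity results \cite{WY,CPS,dPWY,MP} need smallness, symmetry, or specific behavior of $V$ at infinity. We know of no result that gives even one solution for a general strong, non-symmetric field with algebraic decay.

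Here we drop the restriction on the size of $B$ and allow it to decay arbitrarily slowly. We ask instead that $B$ be comparable to a weight $m\to0$ with $m(x)\le C(1+|x-y|)^\kappa m(y)$. Precisely, $|B|\le m$, and the normalized translates $B(y+\cdot)/m(y)$ do not accumulate at zero, in the sense of distributions, as $|y|\to\infty$. \emph{Under this hypothesis, if $0\le V-\lambda=o(m)$, equation \eqref{eq:main} has a sequence of solutions whose energies tend to infinity, in every dimension $N\ge2$ and for every subcritical $p$.} The only proviso concerns fields that are purely oscillatory at infinity, for which we exclude countably many values of $\lambda$. There are no exceptional values for asymptotically homogeneous fields with a nowhere vanishing profile, for logarithmically decaying fields of one sign, or for the field of any compactly supported current, unless that field itself has compact support.

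The mechanism is specific to magnetic fields. Place a solution of the field-free equation, with magnetic moment $\mu$, in a region where the field has small size $b$. With a favorable orientation its energy changes by roughly
\[
-|\mu|\,b+\chi\, b^2,
\]
the sum of a Zeeman term and a diamagnetic term. If $\chi>0$ and $\mu\neq0$ is very small, this has a well at a very small value of $b$. That value is reached far from the strong part of the field, which therefore plays no role. The ground state has $\mu=0$, so the task is to find other solutions whose moment is nonzero but much smaller than the field they can withstand. We build them from about $L^3$ solitons spaced at distance $L$. Up to powers of $L$, their moment is $e^{-L}$, while they can be continued to fields of size almost $e^{-L/2}$.

The geometry of these clusters, a polygonal hub with spokes and a rim of alternating signs, is that of the real solutions of Musso, Pacard and Wei \cite{MPW}. Their nondegeneracy is studied in \cite{AMW}, and general balanced networks in \cite{AMPW}. We add a twist of the phase along the rim, and we prove from scratch the quantitative nondegeneracy among complex functions that the argument needs. Rings of solitons with a staircase phase are familiar in optics \cite{DK}. The finite-dimensional reduction follows the scheme of \cite{FW,ABC}. The diamagnetic response of a single soliton to a weak constant field was computed in \cite{BNV}.

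Section~2 fixes notation and recalls the properties of the ground state. Section~3 introduces the normalized limits of the field at infinity, states the hypotheses, and derives from them the two facts that we use. Section~4 constructs the cluster as an equilibrium of a system of particles. In Section~5 we reduce \eqref{eq:main} to a function on the group of Euclidean motions and compute the magnetic moment. Section~6 contains the existence theorem and examples. An Appendix proves some elementary inequalities for the nonlinearity.

The principal results are Theorem~\ref{thm:main} and Corollary~\ref{cor:examples}. They rest on Theorems~\ref{thm:reduction} and~\ref{thm:moment}. Remark~\ref{rem:limits} describes the fields that they leave out.

\section{Notation and basic properties}
Throughout, $N\ge2$ and $2<p<2^*$, where $2^*=\frac{2N}{N-2}$ for $N\ge3$ and $2^*=\infty$ for $N=2$. We set
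\[
\alpha=\min\{1,p-2\},\qquad \jb x=1+|x|,\qquad \pr uv=\operatorname{Re}\int u\cdot\bar v .
\]
Integrals are over $\R^N$, and function spaces are real vector spaces of complex-valued functions unless stated otherwise. We regard $f(u)=|u|^{p-2}u$ as a map of $\R^2$. It is $C^1$ with symmetric derivative, and $|f^{(n)}(u)|\le C_n|u|^{p-1-n}$ for $u\ne0$.

Let $A\in C^1(\R^N,\R^N)$, $B_{rs}=\partial_rA_s-\partial_sA_r$ and $\nabla_A=\nabla+\ii A$. The space $H^1_A=\{u\in L^2:\nabla_Au\in L^2\}$ contains $C_0^\infty$ as a dense subspace. By the diamagnetic inequality it embeds in $L^r$, $2\le r\le p$, with constants independent of $A$. These facts hold for merely continuous $A$ as well \cite[Chapter~7]{LL}. By a solution of \eqref{eq:main} we mean a critical point in $H^1_A$ of the $C^2$ functional
\[
I(u)=\frac12\int\big(|\nabla_Au|^2+V|u|^2\big)-\frac1p\int|u|^p .
\]
A dilation reduces matters to $\lambda=1$, which we assume until Section~6. We write $I_\infty$ for the functional with $A=0$ and $V=1$.

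Let $w$ be the positive radial decaying solution of $-\Delta w+w=w^{p-1}$, and let $c_\infty=I_\infty(w)>0$. The following facts are classical \cite{GNN,Kw,We,CGNT}.

\begin{proposition}\label{prop:w}
The function $w$ is smooth, $w(x)\asymp\jb x^{-\frac{N-1}2}e^{-|x|}$, and $|\nabla^nw|\le C_nw$ for all $n$. The quadratic form
\[
Q(v)=\|v\|_{H^1}^2-\pr{f'(w)v}v
\]
is nonnegative on $\{v\in H^1:\pr v{w^{p-1}}=0\}$, and vanishes there exactly on the real span of $\partial_1w,\dots,\partial_Nw$ and $\ii w$.
\end{proposition}

The equation for $w$ also gives $Q(w)<0$, and $Q(\ii\phi)=\int w^2|\nabla(\phi/w)|^2$ for real $\phi$. The interaction of two solitons is measured by
\[
\Psi(|y|)=\int w^{p-1}(x)\,w(x-y)\,dx .
\]

\begin{lemma}\label{lem:Psi}
As $d\to\infty$ one has $\Psi(d)\asymp-\Psi'(d)\asymp d^{-\frac{N-1}2}e^{-d}$ and
\begin{align*}
\Lambda(d)&:=-d\,\Psi''(d)/\Psi'(d)=d+\tfrac{N-1}2+O(1/d),\\
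\tilde\Lambda(d)&:=-d\,\Psi(d)/\Psi'(d)=d-\tfrac{N-1}2+O(1/d).
\end{align*}
\end{lemma}
\begin{proof}
We have $(1-\Delta)\Psi=w^{p-1}*w^{p-1}=O(e^{-(1+\alpha/2)d})$. Variation of constants in the radial equation gives
\[
\Psi(d)=\gamma\,d^{1-N/2}K_{N/2-1}(d)+O(e^{-(1+\alpha/2)d}),
\]
and the same for two derivatives. Here $\gamma>0$, because $\Psi\ge cw$. The claims follow from the asymptotic expansion of the Bessel function.
\end{proof}

\section{Magnetic field at infinity}
A \emph{temperate weight} is a positive continuous function $m$ such that, for some $C,\kappa>0$,
\begin{equation}\label{eq:temperate}
m(x)\le C\jb{x-y}^\kappa m(y)\qquad\mbox{for all }x,y\in\R^N .
\end{equation}
Our first condition is
\begin{itemize}
\item[$\mathbf{(A)}$] $|B|\le m$, where $m$ is a temperate weight and $m(x)\to0$ as $|x|\to\infty$.
\end{itemize}
By itself this says only that $B$ vanishes at infinity, since one can then take $m(x)=\sup_y\,(|B(y)|+\jb y^{-1})\jb{x-y}^{-1}$. The fields at infinity in the sense of \cite{DT} are all zero, and we look at the next order.

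\begin{definition}
A \emph{tangent field} of $B$ is a limit, in the sense of distributions, of $B(y_n+\cdot)/m(y_n)$ along a sequence with $|y_n|\to\infty$. Its \emph{spectrum} is the support of its Fourier transform.
\end{definition}

These quotients are bounded by $C\jb x^\kappa$. Hence tangent fields are tempered, and every diverging sequence has a subsequence that defines one. The remaining conditions are
\begin{itemize}
\item[$\mathbf{(N)}$] no tangent field is zero;
\item[$\mathbf{(Z)}$] the origin belongs to the spectrum of at least one tangent field;
\item[$\mathbf{(V)}$] $V=\lambda+U$, where $0\le U\in L^\infty$ and $U(x)=o(m(x))$ as $|x|\to\infty$.
\end{itemize}
Condition $\mathbf{(Z)}$ will be optional. It fails for purely oscillatory fields such as $\jb x^{-1}\sin x_1$ in the plane.

We need magnetic shifts in the spirit of \cite{AS,DT}, extended to rotations. Let $\mathcal G=\R^N\times O(N)$, and let $g=(z,O)$ act by $gx=z+Ox$. Put
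\[
\varphi_z(x)=-\int_0^1A(z+t(x-z))\cdot(x-z)\,dt,\qquad (S_gu)(x)=e^{\ii\varphi_z(x)}u(g^{-1}x).
\]
Then $S_g$ transforms the potentials $A,U$ into
\[
A_g(x)=O^{T}(A+\nabla\varphi_z)(gx),\qquad U_g(x)=U(gx),
\]
in the sense that $I\circ S_g$ is the functional with potentials $A_g$ and $1+U_g$. Differentiation gives
\[
(A+\nabla\varphi_z)_s(x)=\sum_r(x-z)_r\int_0^1tB_{rs}(z+t(x-z))\,dt .
\]
Moreover $\varphi_z(x)=-\varphi_x(z)$. Hence $\mathbf{(A)}$ and $\mathbf{(V)}$ imply
\begin{equation}\label{eq:gauge}
|A_g(x)|+U_g(x)+|(\nabla_z\varphi_z)(gx)-A(z)|\le C\,m(z)\jb x^{\kappa+1}.
\end{equation}

The first lemma will make the diamagnetic term effective, and the second the Zeeman term.

\begin{lemma}\label{lem:dia}
Assume $\mathbf{(A)}$ and $\mathbf{(N)}$. There is $c>0$ such that, for all large $|y|$ and all real $\psi\in H^1_{\rm loc}$,
\[
\int w(x-y)^2|A+\nabla\psi|^2\,dx\ge c\,m(y)^2 .
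\]
\end{lemma}
\begin{proof}
Otherwise $(A+\nabla\psi_n)(y_n+\cdot)/m(y_n)\to0$ in $L^2_{\rm loc}$ for some $\psi_n$ and $|y_n|\to\infty$. Taking exterior derivatives we obtain a zero tangent field.
\end{proof}

For a vector field $J$ we define the magnetic moment
\[
\mu(J)=\int a_0\cdot J,\qquad a_0(x)=\tfrac12(-x_2,x_1,0,\dots,0).
\]

\begin{lemma}\label{lem:zeeman}
Let $J$ be a real divergence-free vector field with $e^{|x|}J\in L^1$ and $\mu(J)\ne0$. There is an at most countable set $\mathcal R(J)\subset(0,\infty)$ with the following property. Suppose that $\mathbf{(A)}$ holds and that the spectrum of some tangent field contains a point $\eta_0$ with $|\eta_0|\notin\mathcal R(J)$. Then there are $g_n=(z_n,O)$ with $|z_n|\to\infty$ such that $m(z_n)^{-1}\int A_{g_n}\cdot J$ has a nonzero limit.
\end{lemma}
\begin{proof}
We use the Fourier argument familiar from the Pompeiu problem \cite{BST}. The function $h(\eta)=\int e^{\ii\eta\cdot x}J(x)\,dx$ is real analytic, $h\not\equiv0$, and $\eta\cdot h(\eta)=0$. Let $\mathcal R(J)$ be the set of positive zeros of the analytic function $r\mapsto\int_{S^{N-1}}|h(r\omega)|^2d\omega$.

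Let $(y_n)$ define the given tangent field. The potentials
\[
a_n=(A+\nabla\varphi_{y_n})(y_n+\cdot)/m(y_n)
\]
are bounded by $C\jb x^{\kappa+1}$. A subsequence converges weakly$^*$ in $L^\infty_{\rm loc}$ to some $a$, and $da$ is the tangent field. Fix $(z,O)$ and let $g_n=(y_n+z,O)$. Since $J$ annihilates gradients of polynomial growth,
\begin{equation}\label{eq:pompeiu}
\frac1{m(y_n)}\int A_{g_n}\cdot J\longrightarrow\int a(z+Ox)\cdot OJ(x)\,dx .
\end{equation}
As $m(y_n+z)\asymp m(y_n)$, it suffices to show that the right hand side is nonzero for some $(z,O)$. Suppose not. Then $\hat a\cdot h^O=0$ for every $O$, where $h^O(\eta)=Oh(O^{-1}\eta)$. We show that the distributions $\eta_r\hat a_s-\eta_s\hat a_r$ vanish near $\eta_0$, which contradicts the choice of $\eta_0$.

Let first $\eta_0\ne0$. The vectors $h^O(\eta_0)$ are not all zero, and their complex span is invariant under the stabilizer $O(N-1)$ of $\eta_0$. By irreducibility this span is $\eta_0^\perp\otimes\C$. So $N-1$ of the functions $h^O$ form a basis of $\eta^\perp\otimes\C$ for $\eta$ near $\eta_0$. The vector $\eta_re_s-\eta_se_r$ is a combination of them with smooth coefficients, and the claim follows.

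Let now $\eta_0=0$. Since $\eta\cdot h=0$, Poincar\'e's formula gives $h_s=\sum_r\eta_rH_{rs}$, where
\[
H_{rs}(\eta)=\int_0^1t(\partial_rh_s-\partial_sh_r)(t\eta)\,dt,\qquad H_{12}(0)=\ii\mu(J)\ne0 .
\]
Hence $\sum_{r<s}H^O_{rs}(\eta_r\hat a_s-\eta_s\hat a_r)=0$, with $H^O(\eta)=OH(O^{-1}\eta)O^T$. The action of $O(N)$ on complex skew-symmetric matrices is irreducible. So finitely many of the matrices $H^O(\eta)$ form a basis for $\eta$ near $0$, and the claim follows again.
\end{proof}

\section{A twisted wheel}
Let $s=2\sin\frac\pi8\in(\frac12,1)$ and $n_l=(\cos\frac{\pi l}4,\sin\frac{\pi l}4,0,\dots,0)$, $l\in\Z/8\Z$. Given a large number $L$ and large integers $M,M'$, with $M'$ even, we set $\vartheta=\pm2\pi/M'$ and $d_1=L$. We define $d_0,d_2$ near $L$, and $r_1,r_2$, by
\begin{equation}\label{eq:balance}
\Psi'(d_0)=s\Psi'(L),\quad \cos\vartheta\,\Psi'(d_2)=\Psi'(L),\quad r_1=L/s,\quad r_2=r_1+Md_0 .
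\end{equation}
Lemma~\ref{lem:Psi} gives $(\log|\Psi'|)'=-1+O(1/d)$, so that
\begin{equation}\label{eq:d}
d_0=L+\log(1/s)+O(1/L),\qquad d_2=L+O(\vartheta^2).
\end{equation}

\begin{lemma}\label{lem:closing}
There is a sequence of triples $(L,M,M')$ with $L\to\infty$, $M\asymp M'\asymp L^3$ and $M'd_2=sr_2$.
\end{lemma}
\begin{proof}
Let $n$ be a large integer and $M=n^3$. For $L\in[n,2n]$ and $M'\ge M/2$, \eqref{eq:d} gives
\[
sr_2/d_2=sM\big(1+L^{-1}\log(1/s)\big)+O(n).
\]
Let $M'$ be an even integer nearest to the value of the main term at $L=3n/2$. At $L=n$ and $L=2n$ the main term differs from $M'$ by amounts of order $n^2$ and of opposite signs. The intermediate value theorem completes the proof.
\end{proof}

From now on $L$ is a large term of this sequence. The \emph{wheel} is the configuration $q^0=(y_i^0,\theta_i^0)_{i=1}^k$ of $k=8(M+M')$ points with phases, consisting of
\begin{itemize}
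\item the points $(r_1+jd_0)n_l$, $0\le j\le M$, with phase $0$;
\item the points $r_2\big(n_l+\frac j{M'}(n_{l+1}-n_l)\big)$, $0<j<M'$, with phase $j(\pi+\vartheta)$.
\end{itemize}
It has $24$ \emph{edges}: the spokes $[r_1n_l,r_2n_l]$, the sides $[r_1n_l,r_1n_{l+1}]$ of the hub, and the sides $[r_2n_l,r_2n_{l+1}]$ of the rim. Two consecutive points of an edge form a \emph{link}. Links of these three kinds have lengths $d_0$, $d_1$ and $d_2$. The phase increases by $\pi+\vartheta$ modulo $2\pi$ along each link of the rim, and is constant along the other links. Two points that are not linked are at distance at least $1.1L$. Indeed, the closest such pairs occur next to a vertex $r_2n_l$, where a spoke meets the rim at the angle $3\pi/8$, and $2\sin\frac{3\pi}{16}>1.11$. Both signs of $\vartheta$ are allowed in everything below.

We set $T=e^{-L}$. We write $X\lesssim Y$, or $X=\cO(Y)$, if $|X|\le L^CY$ for large $L$, with $C$ independent of $L$. For instance $k\lesssim1$, $r_2\lesssim1$ and $T\lesssim\Psi(L)\lesssim T$.

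For $q=(y_i,\theta_i)_i\in\R^{(N+1)k}$ define
\[
\cH(q)=-\sum_{{\rm links}\ \{i,j\}}\Psi(|y_i-y_j|)\cos(\theta_i-\theta_j).
\]
This function is invariant under Euclidean motions and common shifts of the phases. The corresponding infinitesimal variations of $q^0$ form the space
\[
\cK=\{(c+\Omega y_i^0,\,t)_i:\ c\in\R^N,\ \Omega^T=-\Omega,\ t\in\R\}.
\]
Since the wheel spans a plane, $\dim\cK=N+(2N-3)+1=3N-2$.

\begin{proposition}\label{prop:wheel}
One has $\cH'(q^0)=0$ and $\ker\cH''(q^0)=\cK$. All nonzero eigenvalues of $\cH''(q^0)$ have modulus $\gtrsim T$.
\end{proposition}
\begin{proof}
A link of length $d$ and phase difference $\phi$ pulls its ends together with the tension $\tau=-\Psi'(d)\cos\phi$. By \eqref{eq:balance}, the tensions of the spokes, the hub and the rim satisfy $\tau_0=s\tau_1=-s\tau_2>0$. Forces cancel at interior points of an edge. At $r_1n_l$ their sum is $(\tau_0-s\tau_1)n_l=0$, and at $r_2n_l$ it is $-(\tau_0+s\tau_2)n_l=0$. Only links of the rim contribute to $\partial\cH/\partial\theta_i$, and their contributions cancel. Thus $\cH'(q^0)=0$, and by invariance $\cK\subset\ker\cH''(q^0)$.

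It remains to show that all but $3N-2$ eigenvalues have modulus $\gtrsim T$. By the min-max principle, this property is unaffected by a linear change of variables whose norm and inverse norm are $\lesssim1$. We have
\[
\cH''(q^0)[\xi,\xi]=\sum_{\rm links}\frac\tau d\,K(\xi_j-\xi_i),
\]
where, for a link of direction $e$ and $(\delta,t)\in\R^N\times\R$,
\[
K(\delta,t)=|\delta-(\delta\cdot e)e|^2-\Lambda(d)(\delta\cdot e)^2+\tilde\Lambda(d)t^2-2d\tan\phi\,(\delta\cdot e)\,t .
\]
The last term is present only on the rim, where its coefficient is $O(L^{-2})$. The eigenvalues of $K$ have modulus at least $1$.

\emph{Elimination of interior points.} All links of an edge have the same $\tau$, $d$ and $K$. As new variables take the values of $\xi$ at the $16$ vertices and, on each edge, the deviations of the increments $\xi_j-\xi_i$ from their mean. The form splits into two parts. The part containing the deviations has eigenvalues of modulus $\gtrsim T$. The other part is the sum over the edges of $\tau/({\rm length})$ times $K$ of the total increment.

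Let $\rho=r_1/r_2\asymp L^{-3}$. Write the value of $\xi$ at $r_1n_l$ as $c+\sqrt\rho\,h_l$, with $\sum h_l=0$, and the value at $r_2n_l$ as $c+x_l$. After division by $\tau_0/r_2\gtrsim T$, the second part becomes
\[
\frac1{s^2}\sum_lK^{\rm hub}_l(h_{l+1}-h_l)+\frac1{1-\rho}\sum_lK^{\rm sp}_l(x_l-\sqrt\rho\,h_l)-\frac1{s^2}\sum_lK^{\rm rim}_l(x_{l+1}-x_l).
\]
Setting $\rho=0$ and deleting the terms with $\tan\phi$ changes this form by $O(L^{-1/2})$. It leaves a sum $Q_1(h)+Q_2(x)$, which does not depend on the $N+1$ variables $c$. It is therefore enough to show that the eigenvalues of $Q_1$, and all but $2N-3$ eigenvalues of $Q_2$, stay away from zero. Both forms split into a planar component, $N-2$ normal components and a phase component.

\emph{The form $Q_1$.} The normal and phase components are uniformly positive. For the planar one use the variables $\delta_l=h_{l+1}-h_l$, with $\sum\delta_l=0$, and denote by $K_l$ the planar block of $K^{\rm hub}_l$. The associated operator sends $(\delta_l)$ to $F_l=K_l\delta_l-\nu$, where $\nu$ is the mean of the vectors $K_l\delta_l$. Now $\|K_l^{-1}\|\le1$ and $\sum_lK_l^{-1}=4(1-\Lambda(L)^{-1})\,{\rm Id}$. So the relation $\sum K_l^{-1}(F_l+\nu)=0$ gives $|\nu|\le C|F|$, and then $|\delta|\le C|F|$.

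\emph{The form $Q_2$.} Let $\beta_n=\sin^2\frac{\pi n}8/\sin^2\frac\pi8$, $0\le n\le7$, and note that $\beta_n=1$ only for $n=1,7$. Each normal component has the eigenvalues $1-\beta_n$. This accounts for $2(N-2)$ zero eigenvalues. The phase component has the eigenvalues $\tilde\Lambda(d_0)-\beta_n\tilde\Lambda(d_2)$. By Lemma~\ref{lem:Psi} and \eqref{eq:d}, they tend to $\log(1/s)\ne0$ for $n=1,7$, and have order $L$ otherwise.

For the planar component write $x_l=a_ln_l+b_ln_l^\perp$. By cyclic symmetry, constant sequences $(a_l,b_l)$ decouple from sequences of mean zero. On constant sequences the form is $8(\Lambda(d_2)-\Lambda(d_0))a^2$. It has one zero eigenvalue, and $\Lambda(d_2)-\Lambda(d_0)\to\log s\neq0$. On sequences of mean zero the form is
\[
-L\sum_l\big(a_l^2-s^{-2}\tilde a_l^2\big)+O(|x|^2),\qquad
\tilde a_l=\sin\tfrac\pi8\,(a_l+a_{l+1})+\cos\tfrac\pi8\,(b_{l+1}-b_l).
\]
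The map $(a,b)\mapsto(a,\tilde a)$ is an automorphism of the space of pairs of sequences of mean zero, so these eigenvalues have order $L$. Altogether $Q_2$ has $2(N-2)+1=2N-3$ zero eigenvalues, and the others stay away from zero.
\end{proof}

\section{Reduction to the group of motions}
For $q$ near $q^0$ let
\[
w_i=e^{\ii\theta_i}w(\cdot-y_i),\qquad W_q=\sum_iw_i ,
\]
and write $w_i^0$ when $q=q^0$. We fix $\sigma=\alpha/100$ and $\eps=T^{\frac12+\sigma}$. Given a constant $C_0$, we call a continuous real vector field $a$ and a bounded function $U\ge0$ an \emph{admissible pair} if
\begin{equation}\label{eq:admissible}
|a(x)|+U(x)\le C_0\eps\jb x^{\kappa+1},\qquad\sum_i\int U|w_i^0|^2\le C_0\eps^2 .
\end{equation}
All estimates below are uniform over such pairs. We equip $H^1_a$ with the norm $\|v\|^2=\int(|\nabla_av|^2+(1+U)|v|^2)$ and the corresponding scalar product $(\cdot,\cdot)$.

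Fix a nonzero radial function $\zeta\ge0$ in $C_0^\infty(B_1(0))$. We define $P:L^2\to\R^{(N+1)k}$ as follows. To each coordinate of $(y_i,\theta_i)$ corresponds the derivative $Z$ of $w_i$ with respect to it at $q^0$, and the matching component of $Pu$ is
\[
\pr u{\zeta(\cdot-y_i^0)Z}\big/\pr Z{\zeta(\cdot-y_i^0)Z}.
\]
By symmetry, the derivative of $q\mapsto PW_q$ is ${\rm Id}+\cO(T+|q-q^0|)$. Let $E=\{v\in H^1_a:Pv=0\}$. For $X=(\xi,v)\in\cK^\perp\times E$ we set
\[
\|X\|_*^2=T|\xi|^2+\|v\|^2,\qquad u=W_{q^0+\xi}+v,\qquad G(X)=\frac12\|u\|^2-\frac1p\int|u|^p .
\]
Let $\mathcal B$ be the ball $\|X\|_*\le T^{\frac12+\frac\sigma2}$.

\begin{theorem}\label{thm:reduction}
For large $L$ and every admissible pair, $G$ has exactly one critical point $X$ in $\mathcal B$. It is nondegenerate, $\|X\|_*\lesssim\eps$, and $\|X'-X\|_*\lesssim\|G'(X')\|$ for all $X'\in\mathcal B$. Moreover
\begin{equation}\label{eq:expansion}
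G(X)=I_\infty(W_{q^0})+\frac12\sum_i\int|w_i^0|^2\big(|a+\nabla\psi_i|^2+U\big)+\cO(\eps^2T^{\sigma/2})
\end{equation}
for some real $\psi_i\in H^1_{\rm loc}$, which vanish if $a=0$.
\end{theorem}

The proof uses two lemmas. The first is elementary and is proved in the Appendix. Let $\Sigma=\sum_{i\ne j}|w_i||w_j|$ and $|q-q^0|\le1$. Each product is at most $CT$, and decays exponentially outside the ball of radius $r_2+1$. Hence
\begin{equation}\label{eq:Sigma}
\sup\Sigma\lesssim T,\qquad\int\jb x^n\Sigma^r\lesssim T^r\quad\mbox{for fixed }n\ge0,\ r>0 .
\end{equation}

\begin{lemma}\label{lem:pointwise}
Let $u=W_q+v$, $h_i=u-w_i$ and $\mathcal E=\Sigma^{1+\alpha/2}+|v|^2+|v|^p$. Then, pointwise,
\begin{align}
\Big|f(u)-\sum_jf(w_j)-f'(w_i)h_i\Big|\,|w_i|&\lesssim\mathcal E,\label{p1}\\
|f'(u)-f'(w_i)-f''(w_i)h_i|\,|w_i|^2&\lesssim\mathcal E,\label{p2}\\
|f'(u)-f'(w_i)-f'(w_j)|\,|w_i||w_j|&\lesssim\mathcal E\qquad(i\ne j),\label{p3}\\
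\Big|f(u)-\sum_jf(w_j)\Big|+|f'(u)-f'(w_i)|\,|w_i|&\lesssim\Sigma^{\frac{1+\alpha}2}+|v|+|v|^{p-1},\label{p4}\\
\Big|f'(u)-\sum_jf'(w_j)\Big|&\lesssim\Sigma^{\frac\alpha2}+|v|^\alpha+|v|^{p-2}.\label{p5}
\end{align}
\end{lemma}

Choose smooth functions with $\sum_{i=0}^k\chi_i^2=1$ and $\sum|\nabla\chi_i|^2\le CL^{-2}$, such that for $i\ge1$ the function $\chi_i$ equals $1$ on $B_{L/4}(y_i^0)$ and is supported in $B_{L/3}(y_i^0)$.

\begin{lemma}\label{lem:linear}
For large $L$ the form $\cL(v,\phi)=(v,\phi)-\sum_i\pr{f'(w_i^0)v}\phi$ defines an invertible operator on $E$, with uniformly bounded inverse.
\end{lemma}
\begin{proof}
Consider first one soliton at the origin, and functions $v$ that are $L^2$-orthogonal to $\zeta\partial_1w,\dots,\zeta\partial_Nw$ and $\ii\zeta w$. Since $Q$ is a compact perturbation of $\|\cdot\|^2_{H^1}$, Proposition~\ref{prop:w} gives $Q(v)\ge2c\|v\|_{H^1}^2-C\pr v{w^{p-1}}^2$ for such $v$. Approximating $w^{p-1}$ in $L^2$, we find $\zeta_1\in C_0^\infty$ such that $Q(v)\ge c\|v\|_{H^1}^2$ whenever, in addition, $\pr v{\zeta_1}=0$. Approximating $w$, we find a real radial $\zeta_2\in C_0^\infty$ with $Q(\zeta_2)<0$. It satisfies the first $N+1$ conditions by symmetry, so $\pr{\zeta_2}{\zeta_1}\ne0$.

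Let $E_-$ be the span of the functions $e^{\ii\theta_i^0}\zeta_2(\cdot-y_i^0)$. Let $E_+$ consist of the elements of $E$ that are $L^2$-orthogonal to all $e^{\ii\theta_i^0}\zeta_1(\cdot-y_i^0)$. Then $E=E_-\oplus E_+$. On the support of $\chi_i$, $i\ge1$, the functions $a$, $U$ and $\sum_{j\ne i}|f'(w_j^0)|$ tend to zero uniformly as $L\to\infty$. So does $\sum_j|f'(w_j^0)|$ on the support of $\chi_0$. Hence $\cL(v,v)\le-c'\|v\|^2$ on $E_-$. The identity
\[
\cL(v,v)=\sum_{i=0}^k\cL(\chi_iv,\chi_iv)-\sum_{i=0}^k\int|\nabla\chi_i|^2|v|^2
\]
gives $\cL(v,v)\ge c'\|v\|^2$ on $E_+$. Therefore $\cL(v_++v_-,v_+-v_-)\ge c'(\|v_+\|^2+\|v_-\|^2)$. As $\cL$ is symmetric, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
\emph{Step 1: derivatives of $G$.} If $\phi\in H^1_a$ and $\psi$ is a $q$-derivative of some $w_i$ of order at most two, then $(\phi,\psi)=\pr\phi{(1-\Delta)\psi}+D(\phi,\psi)$, where
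\begin{equation}\label{eq:D}
D(\phi,\psi)=\pr{\nabla_a\phi}{\ii a\psi}+\pr{\ii a\phi}{\nabla\psi}+\pr{U\phi}\psi=\cO(\eps\|\phi\|).
\end{equation}
We regard $G$ as a function of $q$ and $v$, and write
\begin{gather*}
G=G_0+\tfrac12\|v\|^2+D(v,W_q)+\tfrac12D(W_q,W_q),\\
G_0=\Big\langle\tfrac12W_q+v,\sum_jf(w_j)\Big\rangle-\frac1p\int|u|^p .
\end{gather*}
By \eqref{eq:admissible} and \eqref{eq:Sigma},
\begin{equation}\label{eq:DWW}
D(w_i,w_i)=\int(|a|^2+U)|w_i|^2=\cO(\eps^2),\qquad D(w_i,w_j)=\cO(\eps T)\quad(i\ne j).
\end{equation}
Since $|\nabla^nw|\le C_nw$, the first two $q$-derivatives of these quantities obey the same bounds.

Let $\partial$ and $\partial'$ be derivatives with respect to coordinates of the $i$-th and the $j$-th soliton, and let $R_i=f(u)-f(w_i)-f'(w_i)h_i$. Using $\pr{f(w_i)}{w_j}=\pr{f(w_j)}{w_i}$ and $\pr{f(w_i)}{\partial w_i}=0$, we obtain $\partial G_0=-\pr{R_i}{\partial w_i}$. Consequently, for $j=i$,
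\[
\partial'\partial G_0=-\pr{R_i}{\partial'\partial w_i}-\pr{[f'(u)-f'(w_i)-f''(w_i)h_i]\partial'w_i}{\partial w_i},
\]
and for $j\ne i$,
\[
\partial'\partial G_0=-\pr{[f'(u)-f'(w_i)]\partial'w_j}{\partial w_i}.
\]
The last formula, with $\phi$ in place of $\partial'w_j$, also gives the derivative of $\partial G_0$ in a direction $\phi\in E$.

By \eqref{p1}--\eqref{p3}, the first and second $q$-derivatives of $G_0$ agree up to $\cO(\int\mathcal E)$ with those of
\[
-\sum_{i<j}\pr{f(w_j)}{w_i}=-\sum_{i<j}\Psi(|y_i-y_j|)\cos(\theta_i-\theta_j).
\]
Pairs that are not linked contribute $\cO(T^{1.1})$, and $\int\mathcal E\lesssim T^{1+\alpha/2}+\|v\|^2$. Using also \eqref{p4}, \eqref{p5} and the Sobolev inequality, we find that on $\mathcal B$
\begin{align*}
|\partial_qG-\cH'(q)|+|\partial_q^2G-\cH''(q)|&\lesssim\eps^2+\|v\|^2,\\
\|\partial_q\partial_vG\|&\lesssim\eps+\|v\|,\\
\|\partial_v^2G-\cL\|&\lesssim T^{\alpha/2}+|\xi| .
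\end{align*}
Moreover $\cH''(q)-\cH''(q^0)=\cO(T|\xi|)$.

\emph{Step 2: the critical point.} Let $\mathcal M=\cH''(q^0)|_{\cK^\perp}\oplus\cL$. We measure functionals and operators with respect to $\|\cdot\|_*$. By Proposition~\ref{prop:wheel} and Lemma~\ref{lem:linear}, $\|\mathcal M^{\pm1}\|\lesssim1$. By Step~1,
\begin{equation}\label{eq:hess}
G''=\mathcal M+\cO(T^{\sigma/2})\quad\mbox{on }\mathcal B .
\end{equation}
At $X=0$ the $\xi$-component of $G'$ has norm $\lesssim T^{-1/2}\eps^2=\eps T^\sigma$. The $v$-component is
\[
\phi\mapsto D(\phi,W_{q^0})-\Big\langle f(W_{q^0})-\sum_jf(w_j^0),\phi\Big\rangle .
\]
Since $U\lesssim\eps$ on $B_{2r_2}(0)$, \eqref{eq:admissible} gives $\|UW_{q^0}\|_2^2\lesssim\eps^3$. Together with \eqref{p4} this yields
\begin{equation}\label{eq:grad}
G'(0)=(0,\ell)+\cO(\eps T^\sigma),\qquad\ell(\phi)=\pr{\nabla_a\phi}{\ii aW_{q^0}}+\pr{\ii a\phi}{\nabla W_{q^0}},
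\end{equation}
with $\|\ell\|\lesssim\eps$. Thus $X\mapsto X-\mathcal M^{-1}G'(X)$ maps $\mathcal B$ into itself and has Lipschitz constant $\cO(T^{\sigma/2})$. This proves everything except \eqref{eq:expansion}.

\emph{Step 3: the critical value.} Fix $i$, and normalize $y_i^0=0$, $\theta_i^0=0$ for the moment. For real $\phi\in H^1$ let $\ell_i(\phi)=\int a\cdot(w\nabla\phi-\phi\nabla w)$. Then
\[
\int w^2|a+\nabla(\phi/w)|^2=\int|a|^2w^2+2\ell_i(\phi)+Q(\ii\phi).
\]
This expression is unchanged when a multiple of $w$ is added to $\phi$, and it is coercive on $\{\int\zeta w\phi=0\}$. Let $\phi_i$ be its minimizer on that subspace, and let $\psi_i=\phi_i/w$. Then $\|\phi_i\|_{H^1}\lesssim\eps$,
\begin{equation}\label{eq:corrector}
\int\big(\nabla\phi_i\cdot\nabla\phi+\phi_i\phi-w^{p-2}\phi_i\phi\big)+\ell_i(\phi)=0\quad\mbox{for all real }\phi\in H^1,
\end{equation}
and
\begin{equation}\label{eq:minvalue}
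\int w^2|a+\nabla\psi_i|^2=\int|a|^2w^2+\ell_i(\phi_i).
\end{equation}
Test \eqref{eq:corrector} with $\omega^2\phi_i$, where $\omega=\exp(\frac\alpha2\min\{|x|,n\})$. Since $|\nabla\omega|\le\omega/2$, $w^{p-2}\omega^2\le C$ and $\|\omega aw\|_2\lesssim\eps$, we get $\|\omega\phi_i\|_{H^1}\lesssim\eps$ uniformly in $n$. So the $H^1$ norm of $\phi_i$ outside $B_{L/4}(y_i^0)$ is $\cO(\eps T^{\alpha/8})$.

Return to the original coordinates and let $v^0=\sum_i\ii e^{\ii\theta_i^0}\chi_i\phi_i$, which belongs to $E$. By \eqref{eq:corrector},
\[
\cL(v^0,\cdot)+\ell=\cO(\eps T^{\alpha/8}),\qquad\ell(v^0)=\sum_i\ell_i(\phi_i)+\cO(\eps^2T^{\alpha/8}).
\]
Indeed, each neglected term contains an extra factor $a$ or $U$, or a factor $\phi_j$, $w_j^0$ or $f'(w_j^0)$ (or a derivative of $\phi_j$ or $w_j^0$) evaluated at distance at least $L/4$ from $y_j^0$. By \eqref{eq:hess} and \eqref{eq:grad}, $X=(0,v^0)+\cO(\eps T^{\sigma/2})$. Taylor's formula now gives
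\[
G(X)=G(0)+\tfrac12\ell(v^0)+\cO(\eps^2T^{\sigma/2}).
\]
Since $G(0)=I_\infty(W_{q^0})+\frac12D(W_{q^0},W_{q^0})$, formula \eqref{eq:expansion} follows from \eqref{eq:DWW} and \eqref{eq:minvalue}.
\end{proof}

Assume now $\mathbf{(A)}$ and $\mathbf{(V)}$. For $g=(z,O)\in\mathcal G$ let
\[
b(g)=m(z)^2+\sum_i\int U_g|w_i^0|^2,\qquad\mathcal D=\{g:\ b(g)<2\eps^2\}.
\]
The function $b$ is continuous and tends to zero as $|z|\to\infty$. By \eqref{eq:gauge}, the pair $(A_g,U_g)$ is admissible for $g\in\mathcal D$, with $C_0$ independent of $L$. Let $(\xi,v)$ be the corresponding critical point, let $u_g=W_{q^0+\xi}+v$, and define
\[
\Phi(g)=G(\xi,v)=I(S_gu_g).
\]

\begin{lemma}\label{lem:natural}
For large $L$ the function $\Phi$ is $C^1$ on $\mathcal D$. If $\Phi'(g)=0$, then $S_gu_g$ is a solution of \eqref{eq:main}.
\end{lemma}
\begin{proof}
The map $\xi\mapsto PW_{q^0+\xi}$ is a diffeomorphism on the ball $|\xi|<T^{\sigma/4}$ of $\R^{(N+1)k}$. When $Pu$ lies in its image, define $\Xi(u)$ by $PW_{q^0+\Xi(u)}=Pu$. Let $\Pi$ be the orthogonal projection onto $\cK$, and for $\tilde u\in H^1_A$ set
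\[
F(g,\tilde u)=\Pi\,\Xi(S_g^{-1}\tilde u).
\]
Then $(\xi,v)\mapsto S_g(W_{q^0+\xi}+v)$ is a chart of the manifold $\{F(g,\cdot)=0\}$. Hence $\tilde u_g=S_gu_g$ is a nondegenerate critical point of $I$ on this manifold, and
\begin{equation}\label{eq:lagrange}
I'(\tilde u_g)=\nu\cdot\partial_{\tilde u}F(g,\tilde u_g),\qquad F(g,\tilde u_g)=0
\end{equation}
for some $\nu\in\cK$. For $\phi\in C_0^\infty$ the map $g\mapsto S_g\phi\in L^2$ is $C^1$, so $F$ and $\partial_{\tilde u}F$ are $C^1$. The implicit function theorem extends the solution of \eqref{eq:lagrange} to a $C^1$ branch over nearby $g$. By \eqref{eq:gauge} and dominated convergence, $S_gW_q\in H^1_A$ is continuous in $(g,q)$. Thus the coordinates $(\xi,v)$ of the branch stay in $\mathcal B$, and by uniqueness the branch is $g\mapsto\tilde u_g$. It follows that $\Phi\in C^1$ and $\Phi'=-\nu\cdot\partial_gF$.

Suppose that $\Phi'(g)=0$. Since also $I'(\tilde u_g)[\ii\tilde u_g]=0$, we have
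\begin{equation}\label{eq:nu}
\nu\cdot\Xi'(u_g)\dot u=0
\end{equation}
whenever $\dot u$ is a derivative of $e^{\ii\theta}S_{g'}^{-1}\tilde u_g$ with respect to $(g',\theta)$ at $(g,0)$. By \eqref{eq:gauge}, for any $c\in\R^N$, $\Omega=-\Omega^T$ and $t\in\R$ there is such a derivative of the form
\[
\dot u=-(c+\Omega x)\cdot\nabla u_g+\ii tu_g+\cO(\eps|c|)|u_g|\quad\mbox{on }B_{2r_2}(0).
\]
The constant term involving $A(z)$ has been absorbed by the variation of $\theta$. We have $u_g=W_{q^0}+\cO(T^\sigma)$ in $L^2$ and $\Xi'(u_g)=({\rm Id}+\cO(T^\sigma))P$. Also $(c+\Omega x)\cdot\nabla w_i^0=(c+\Omega y_i^0)\cdot\nabla w_i^0$, because $w$ is radial. Hence
\[
\Xi'(u_g)\dot u=(c+\Omega y_i^0,t)_i+\cO\big(T^\sigma(|c|+|\Omega|+|t|)\big).
\]
We can write $\nu=(c+\Omega y_i^0,t)_i$ with $|c|+|\Omega|+|t|\le C|\nu|$, by taking the block of $\Omega$ normal to the wheel to be zero. Then \eqref{eq:nu} gives $|\nu|^2\lesssim T^\sigma|\nu|^2$, so $\nu=0$.
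\end{proof}

Let $u_\infty=W_{q^0+\xi_\infty}+v_\infty$ be given by Theorem~\ref{thm:reduction} for the pair $(0,0)$. We set $c_L=I_\infty(u_\infty)$ and $J_L=\operatorname{Im}(\bar u_\infty\nabla u_\infty)$. By uniqueness, reversing the sign of $\vartheta$ replaces $u_\infty$ by $\bar u_\infty$ and $J_L$ by $-J_L$.

\begin{theorem}\label{thm:moment}
For large $L$ the function $u_\infty$ solves $-\Delta u+u=f(u)$, and $e^{|x|/2}u_\infty\in H^1$. Its energy is $c_L=kc_\infty+o(1)$. The current $J_L$ is divergence-free and $\mu(J_L)\ne0$.
\end{theorem}
\begin{proof}
When $A=0$ and $U=0$ the function $\Phi$ is constant, so $u_\infty$ is a solution by Lemma~\ref{lem:natural}. In particular $\operatorname{div}J_L=0$. The value of the energy follows from \eqref{eq:expansion} and $I_\infty(W_{q^0})=kc_\infty+\cO(\int\Sigma)$. In the rest of the proof we write $u=W_q+v$ for $u_\infty$.

Let $R=2r_2$. Let $\omega$ vanish on $B_{R-1}(0)$, equal $\exp(\frac12\min\{|x|-R,n\})$ outside $B_R(0)$, and be linear in $|x|$ in between. Testing the equation with $\omega^2u$ gives
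\[
\|\omega u\|_{H^1}^2\le\tfrac14\|\omega u\|_2^2+\|u\|_{L^2(|x|>R-1)}^2+C\|u\|^{p-2}_{L^p(|x|>R-1)}\|\omega u\|_{H^1}^2 .
\]
The two norms of $u$ on the right are $\cO(\eps)$, so $\|\omega u\|_{H^1}\lesssim\eps$ uniformly in $n$. This proves the exponential decay, and also
\begin{equation}\label{eq:weighted}
\|\jb xv\|_{H^1}\lesssim\eps .
\end{equation}

The form $\mathcal J(\phi,\psi)=\pr{-\ii a_0\cdot\nabla\phi}\psi$ is symmetric, and by \eqref{eq:weighted}
\[
\mu(J_L)=\mathcal J(u,u)=2\mathcal J(W_q,u)-\mathcal J(W_q,W_q)+\cO(\eps^2).
\]
Let $l_i(x)=a_0(y_i)\cdot x$. Since $w$ is radial, $a_0\cdot\nabla w_i=\nabla l_i\cdot\nabla w_i$. Therefore $-2\ii a_0\cdot\nabla w_i=(1-\Delta)(\ii l_iw_i)-\ii l_if(w_i)$, and for $\psi=u$ or $\psi=w_j$,
\begin{equation}\label{eq:J}
2\mathcal J(w_i,\psi)=\pr{f(\psi)}{\ii l_iw_i}-\pr\psi{\ii l_if(w_i)} .
\end{equation}
For $\psi=u$ the right hand side equals $\pr{R_i}{\ii l_iw_i}$, because $f'(w_i)(\ii w_i)=\ii f(w_i)$. By \eqref{p1}, \eqref{eq:Sigma} and \eqref{eq:weighted}, this is $\sum_{j\ne i}\pr{f(w_j)}{\ii l_iw_i}+\cO(\eps^2)$. Combining it with \eqref{eq:J} for $\psi=w_j$, we get
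\[
\mu(J_L)=\frac12\sum_{i\ne j}\sin(\theta_j-\theta_i)\int l_i\big(|w_j|^{p-1}|w_i|+|w_j||w_i|^{p-1}\big)+\cO(\eps^2).
\]
The density in parentheses has mass $2\Psi(|y_i-y_j|)$ and is even about $\frac12(y_i+y_j)$. Hence
\[
\mu(J_L)=\sum_{i<j}\Psi(|y_i-y_j|)\sin(\theta_j-\theta_i)\;a_0(y_i)\cdot y_j+\cO(\eps^2).
\]
Since $|\xi_\infty|\lesssim T^\sigma$, replacing $q$ by $q^0$ and keeping only the links costs $\cO(T^{1+\sigma})$. Then only the rim contributes, and $a_0(y_i^0)\cdot y_j^0$ is the signed area of the triangle with vertices $0,y_i^0,y_j^0$. The rim encloses the area $2\sqrt2\,r_2^2$, so
\[
\mu(J_L)=-2\sqrt2\,r_2^2\,\Psi(d_2)\sin\vartheta+\cO(T^{1+\sigma}).
\]
The first term has modulus $\gtrsim T$.
\end{proof}

\section{Applications}
\subsection{An existence theorem}
The constant $\lambda>0$ is now arbitrary.

\begin{theorem}\label{thm:main}
Let $N\ge2$, $2<p<2^*$ and $A\in C^1(\R^N,\R^N)$, and let $B=dA$ satisfy $\mathbf{(A)}$ and $\mathbf{(N)}$. There is an at most countable set $\mathcal S\subset(0,\infty)$, which is empty if $\mathbf{(Z)}$ holds, with the following property. For every $\lambda\in(0,\infty)\setminus\mathcal S$ and every $V$ satisfying $\mathbf{(V)}$, in particular for $V\equiv\lambda$, equation \eqref{eq:main} has solutions $u_n\in H^1_A$ with $I(u_n)\to\infty$.
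\end{theorem}

\begin{proof}
Fix a point $\eta_0$ in the spectrum of a tangent field, with $\eta_0=0$ if $\mathbf{(Z)}$ holds. Let $\mathcal S$ be the set of $\lambda$ such that $|\eta_0|/\sqrt\lambda\in\mathcal R(J_L)$ for some $L$ to which Theorem~\ref{thm:moment} applies. This set is at most countable, and it is empty if $\eta_0=0$. The substitution $u(x)=\lambda^{1/(p-2)}\tilde u(\sqrt\lambda\,x)$ preserves our hypotheses and divides the spectra of the tangent fields by $\sqrt\lambda$. So we may assume that $\lambda=1$ and that $|\eta_0|\notin\mathcal R(J_L)$ for all large $L$. We minimize $\Phi$ over the closed set $\{b\le\eps^2\}\subset\mathcal D$.

\emph{Step 1: $\Phi>c_L$ where $b=\eps^2$.} Let $b(g)=\eps^2$. By \eqref{eq:temperate},
\[
m(z)\lesssim m(gy_i^0)\lesssim m(z)\le\eps .
\]
In particular $|gy_i^0|\to\infty$ uniformly as $L\to\infty$. The potential $A_g$ is obtained from $A$ by a motion and a change of gauge, so Lemma~\ref{lem:dia} gives
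\[
\int|w_i^0|^2|A_g+\nabla\psi_i|^2\ge c\,m(gy_i^0)^2\gtrsim m(z)^2 .
\]
We apply \eqref{eq:expansion} to the pairs $(A_g,U_g)$ and $(0,0)$ and subtract. This yields
\[
\Phi(g)-c_L\ge L^{-C}b(g)-L^C\eps^2T^{\sigma/2}>0
\]
for large $L$. We now fix such an $L$.

\emph{Step 2: behavior of $\Phi$ at infinity.} The function $v_\infty$ decays exponentially and $Pv_\infty=0$. So $X_\infty=(\xi_\infty,v_\infty)$ belongs to the space $\cK^\perp\times E$ of the pair $(A_g,U_g)$, and by \eqref{eq:gauge} it lies in $\mathcal B$ when $|z|$ is large. Since $u_\infty$ solves the field-free equation, the derivative of $I\circ S_g$ at $u_\infty$ is $D(\cdot,u_\infty)$, with $D$ as in \eqref{eq:D}. Its norm is at most $C_Lm(z)$. By Theorem~\ref{thm:reduction}, the critical point lies within $C_Lm(z)$ of $X_\infty$. Hence $\Phi(g)=G(X_\infty)+O(m(z)^2)$, where
\[
G(X_\infty)=c_L+\int A_g\cdot J_L+\frac12\int(|A_g|^2+U_g)|u_\infty|^2 .
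\]
By \eqref{eq:gauge}, $\mathbf{(V)}$ and dominated convergence,
\begin{equation}\label{eq:infinity}
\Phi(g)=c_L+\int A_g\cdot J_L+o(m(z))\qquad\mbox{as }|z|\to\infty ,
\end{equation}
uniformly in $O$. In particular $\Phi(g)\to c_L$.

\emph{Step 3: conclusion.} By Theorem~\ref{thm:moment} and Lemma~\ref{lem:zeeman}, there is a diverging sequence $g_n$ along which $m(z_n)^{-1}\int A_{g_n}\cdot J_L$ has a nonzero limit. We choose the sign of $\vartheta$ so that this limit is negative. By \eqref{eq:infinity}, $\Phi(g_n)<c_L$ for large $n$. Thus the infimum of $\Phi$ over $\{b\le\eps^2\}$ is less than $c_L$. By Step~2 it is attained at some $g$, and by Step~1 we have $b(g)<\eps^2$. So $\Phi'(g)=0$, and $S_gu_g$ solves \eqref{eq:main} by Lemma~\ref{lem:natural}. By \eqref{eq:expansion} its energy is $kc_\infty+o(1)$, which tends to infinity with $L$.
\end{proof}

\subsection{Examples}
None of the following conditions restricts the field on a bounded set.

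\begin{corollary}\label{cor:examples}
Let $N\ge2$, $2<p<2^*$ and $A\in C^1(\R^N,\R^N)$, and let $B=dA$ tend to zero at infinity. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] For some $n\ge1$ and $\gamma\ge0$, the field is of class $C^n$ outside a ball, its derivatives of order less than $n$ tend to zero, and for large $|x|$
\[
\sum_{j<n}|\nabla^jB(x)|\ge c|x|^{-\gamma},\qquad|\nabla^nB(x)|=o(|x|^{-\gamma}).
\]
\item[(b)] $N\ge3$, the current $\operatorname{div}B$ has compact support, and $B$ does not.
\item[(c)] For some temperate weight $m$, one has $|B|\le m$ and $B_{12}\ge cm$ outside a ball.
\end{itemize}
Here $c>0$. Then for every $\lambda>0$ the equation $-\nabla_A^2u+\lambda u=|u|^{p-2}u$ has a sequence of solutions in $H^1_A$ whose energies tend to infinity.
\end{corollary}
\begin{proof}
In each case we verify $\mathbf{(A)}$, $\mathbf{(N)}$ and $\mathbf{(Z)}$.

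(a) Let $m\ge|B|$ be positive and continuous, and equal to $\sum_{j<n}|\nabla^jB|$ near infinity. If $|y|$ is large and $|x-y|\le|y|/2$, Taylor's formula gives $m(x)\le C\jb{x-y}^nm(y)$. In all other cases $m(x)\le C\jb y^\gamma m(y)\le C'\jb{x-y}^\gamma m(y)$. So $m$ is temperate. By Taylor's formula again, every tangent field is a nonzero polynomial, and its spectrum is $\{0\}$.

(b) The components of $B$ are harmonic outside a ball. Thus $B=B_0+O(|x|^{-\beta-1})$, where $B_0\not\equiv0$ is real analytic on $\R^N\setminus\{0\}$ and homogeneous of some degree $-\beta<0$. The expansion may be differentiated. By analyticity and compactness there is $n$ such that $\sum_{j<n}|\nabla^jB_0|>0$ on the unit sphere. Then (a) holds with $\gamma=\beta+n-1$.

(c) A multiple of $m$ satisfies $\mathbf{(A)}$. By \eqref{eq:temperate}, the $(1,2)$ component of every tangent field is at least $c'\jb x^{-\kappa}$. Its integral against $|\phi|^2$ is therefore positive for every Schwartz function $\phi\ne0$. Since $\hat\phi$ may be supported arbitrarily close to the origin, $\mathbf{(Z)}$ holds.
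\end{proof}

\begin{remark}
Arbitrarily slow decay occurs in every dimension. Let $A_1=\beta(|x|)a_0(x)$, where $\beta>0$ is smooth, constant near $0$, tends to zero, and satisfies $r\beta'(r)=o(\beta(r))$. Then $dA_1$ satisfies (c). Any function that vanishes at infinity is $o(\beta)$ for some such $\beta$. Consequently, given \emph{any} field $B_0=dA_0$ and any bounded $U\ge0$ that vanish at infinity, one can choose $\beta$ so that Theorem~\ref{thm:main} applies to $B_0+t\,dA_1$ and $V=\lambda+U$ for all $t\neq0$ and all $\lambda>0$.
\end{remark}

\begin{remark}\label{rem:limits}
Condition $\mathbf{(N)}$ is a lower bound on the field. It excludes fields that decay faster than every power, and fields that vanish on arbitrarily large balls. Theorem~\ref{thm:main} therefore does not contain the small-field theorem of \cite{DT}. We use $\mathbf{(N)}$ to produce a nonzero tangent field and, through Lemma~\ref{lem:dia}, to keep the wheel away from the strong part of the field. We do not know whether every field that vanishes at infinity admits a nontrivial solution.
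\end{remark}

\section*{Appendix: pointwise estimates for the nonlinearity}
\begin{proof}[Proof of Lemma~\ref{lem:pointwise}]
At a given point, number the solitons so that $b_j=|w_j|$ satisfy $b_1\ge b_2\ge\cdots$, and let $t=|v|+\sum_{j\ge2}b_j$. Then
\[
|u-w_1|\le t,\qquad b_2\le t\lesssim|v|+b_2,\qquad b_2^2\le b_1b_2\le\Sigma,\qquad b_1\le C .
\]

Suppose that $t\ge b_1/2$. Then $|u|$, $|h_i|$ and all $b_j$ are at most $Ct$. The left hand sides of \eqref{p1}--\eqref{p3} are $\lesssim t^p$, that of \eqref{p4} is $\lesssim t^{p-1}$, and that of \eqref{p5} is $\lesssim t^{p-2}$. The claims follow, since $b_2^{p-2}\le Cb_2^\alpha$.

Suppose that $t<b_1/2$. Then $|f^{(n)}|\le Cb_1^{p-1-n}$ on the segment $[w_1,u]$, and we expand $f(u)$ and $f'(u)$ at $w_1$. For indices $j\ge2$ we use $|f^{(n)}(w_j)|\le Cb_j^{p-1-n}$ and $|h_j|\le Cb_1$. The left hand sides of \eqref{p1}--\eqref{p3} are then
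\[
\lesssim b_1^{p-2}t^2+b_1b_2^{p-1}\lesssim|v|^2+b_1^\alpha b_2^2+b_1b_2^{1+\alpha}\lesssim|v|^2+(b_1b_2)^{1+\alpha/2}.
\]
The left hand side of \eqref{p4} is
\[
\lesssim b_1^{p-2}t\lesssim|v|+b_1^\alpha b_2\le|v|+(b_1b_2)^{(1+\alpha)/2},
\]
and that of \eqref{p5} is $\lesssim b_1^{p-3}t+b_2^{p-2}\le Ct^\alpha\lesssim|v|^\alpha+\Sigma^{\alpha/2}$.
\end{proof}

\end{document}
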